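# Light-Ray Effective Lagrangian and Heavy-Quark Spin Rules for Weak Radiative Decays of Bottom Hadrons

Claude

*Autonomous unpublished manuscript*

## Abstract

Radiative decays of bottom hadrons through $W$ exchange have been described by a local effective Lagrangian in which the light quarks have constituent masses and no Fermi motion. We remove both assumptions. For $m_b,m_c,E_\gamma\gg\Lambda_{\rm QCD}$ we derive a gauge-invariant Lagrangian of light-ray operators that contains the local one as a special case. We then classify the leading-power amplitudes to all orders in the interactions below the heavy quark scale, including the hadronic component of the photon. A left-handed photon requires the charm spin to point along the photon momentum, and a right-handed photon requires the same of the bottom spin. The only exception at leading power is a hard correction, which we calculate at one loop.

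Three predictions free of hadronic parameters follow. The rates and asymmetries of $\Lambda_b^0\to\Sigma_c^{(*)0}\gamma$ obey $(1+\alpha^*)\Gamma^*=2(1+\alpha)\Gamma$. One helicity amplitude of $\Lambda_b^0\to\Sigma_c^{*0}\gamma$ vanishes. For left-handed photons, $\Gamma(\bar B^0\to D_2^{*0}\gamma)=3\,\Gamma(\bar B^0\to D_1^0\gamma)$. The asymmetry of $\Xi_b^0\to\Xi_c^0\gamma$, previously attributed to heavy quark symmetry alone, is found to depend on one ratio of matrix elements.

## I. Introduction

Weak radiative decays of bottom hadrons that have no penguin contribution are still being searched for. BaBar has set the limit ${\cal B}(\bar B^0\to D^{*0}\gamma)<2.5\times10^{-5}$ [1], and LHCb has recently looked for the annihilation modes $B^0_{(s)}\to J/\psi\gamma$ [2]. The Cabibbo-favored decays of this kind proceed through $b\bar d\to c\bar u\gamma$ or $bu\to cd\gamma$:

$$\bar B^0\to D^{*0}\gamma,\ D_1^0\gamma,\ D_2^{*0}\gamma,\qquad \Lambda_b^0\to\Sigma_c^{(*)0}\gamma,\qquad \Xi_b^0\to\Xi_c^0\gamma,\ \Xi_c'^0\gamma,\ \Xi_c^{*0}\gamma. \tag{1.1}$$

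Cheng, Cheung, Lin, Lin, Yan and Yu [3] obtained a local Lagrangian for these transitions by giving each light quark a constituent mass and the velocity of its hadron. They estimated ${\cal B}(\bar B^0\to D^{*0}\gamma)\approx0.9\times10^{-6}$ and predicted the asymmetry of $\Xi_b^0\to\Xi_c^0\gamma$ from heavy quark symmetry. For the spin-$\frac12$ sextet modes they found no symmetry prediction and used a static bag model. Their momentum assignment is not a limit of QCD, because Fermi motion changes the virtual quark propagator by an amount of order one.

Later work on these decays has used other models or other limits. Grinstein and Lebed [4] treated $B^+\to D_{(s)}^{*+}\gamma$ for $m_b-m_c\lesssim\Lambda_{\rm QCD}$. Macdonald Sørensen and Eeg [5] found in a chiral quark model that nonfactorizable soft gluons dominate $\bar B^0\to D^{*0}\gamma$. The light-cone expansion for photon emission from a spectator is known from $B\to\gamma\ell\nu$ and from annihilation in $B\to V\gamma$ [6].

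The closest results concern hadronic decays. Mantry, Pirjol and Stewart [7] factorized $\bar B^0\to D^{(*)0}\pi^0$. Their method gave relations for excited charmed mesons [8] and the ratio $\Gamma(\Lambda_b\to\Sigma_c^*\pi)/\Gamma(\Lambda_b\to\Sigma_c\pi)=2$ [9]. Only one heavy-quark spin structure enters those results. A photon carries helicity, and additional structures then appear at leading order. A helicity rule for the penguin decay $\Lambda_b\to\Lambda(1520)\gamma$ was found in Ref. [10]. We know of no model-independent treatment of the decays (1.1) for an energetic photon.

We give such a treatment here, expanding in $\Lambda/Q$ with $\Lambda\sim\Lambda_{\rm QCD}$ and $Q\sim m_b,m_c,E_\gamma$. Our arguments are those of effective field theory [7,11]. We make its usual assumptions: the relevant momentum regions are hard, hard-collinear, collinear and soft, and endpoints of convolutions produce at most logarithms. The symmetry predictions use neither vacuum saturation nor a quark model.

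Section II contains the Lagrangian, the spin rules and their one-loop correction. Mesons are treated in Sec. III and baryons in Sec. IV. Section V summarizes the results and their limitations.

## II. Effective Lagrangian for $W$-Exchange Bremsstrahlung

The weak Hamiltonian is

$${\cal H}_W=\frac{4G_F}{\sqrt2}V_{cb}V_{ud}^*\sum_{i=0,8}C_i\,(\bar c\gamma_\mu P_LX_ib)(\bar d\gamma^\mu P_LX_iu), \tag{2.1}$$

with $X_0=1$, $X_8=T^a$, $C_0=C_1+C_2/3$ and $C_8=2C_2$.

We work in the rest frame of the decaying hadron. The photon has helicity $\lambda$ and momentum $k=En$, where $n=(1,0,0,1)$ and $\bar n=(1,0,0,-1)$. In the heavy quark limit $m_bv=m_cv'+k$, so that

$$n\cdot v=\bar n\cdot v=1,\qquad n\cdot v'=1/r,\qquad \bar n\cdot v'=r,\qquad r\equiv m_c/m_b. \tag{2.2}$$

Arrows always denote spin components along the photon momentum, which is the 3-axis. We write $(s'|s)$ for the operator that turns a static $b$ quark of spin $s$ into a static $c$ quark of spin $s'$.

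### 2.1 The light-ray Lagrangian

Let the incoming $u$ and the outgoing $d$ have arbitrary momenta $l$ and $l'$ of order $\Lambda$. Antiquarks correspond to negative energies. When one of these quarks emits the photon, its propagator is

$$\frac{i(\not k+\not l')}{(k+l')^2+i0}\to\frac{i\not n}{2(n\cdot l'+i0)},\qquad \frac{i(\not l-\not k)}{(l-k)^2+i0}\to\frac{i\not n}{2(n\cdot l-i0)}, \tag{2.3}$$

up to relative order $\Lambda/E$. With the photon vertex $iee_q\gamma^\mu$, the light current in (2.1) becomes

$$-\frac e2\left[e_d\,\frac{\bar d\not\varepsilon^*\not n\,\gamma^\mu P_LX_iu}{n\cdot l'+i0}+e_u\,\frac{\bar d\,\gamma^\mu P_L\not n\not\varepsilon^*X_iu}{n\cdot l-i0}\right]. \tag{2.4}$$

In a soft gluon field, $(k+iD)^2=2E\,in\cdot D+O(\Lambda^2)$. The denominators therefore become covariant derivatives, whose inverses are integrals over a straight Wilson line $[yn,0]$. Using $\sigma\cdot F=2E\not\varepsilon^*\not n$, we obtain

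$$\begin{aligned}{\cal L}_{\rm eff}=-\frac{G_F}{\sqrt2}V_{cb}V_{ud}^*\,\frac{ie}{E}\sum_iC_i\,(\bar h_{v'}\gamma_\mu P_LX_ih_v)(0)\int_0^\infty\! dy\,\Big\{&e_d\,\bar d(yn)[yn,0]\,\sigma\cdot F\,\gamma^\mu P_LX_iu(0)\\ +\,&e_u\,\bar d(0)X_i\gamma^\mu P_L\,\sigma\cdot F\,[0,yn]u(yn)\Big\}.\end{aligned} \tag{2.5}$$

This Lagrangian is invariant under both color and electromagnetic gauge transformations. It includes all soft gluon effects and is of lowest order in $\alpha_s$ at the scales $Q$ and $\sqrt{Q\Lambda}$. Using it for absolute amplitudes presupposes that the $y$ integrals converge. The rules of Sec. 2.2 do not require this.

To display the spin content, we pass to left-handed two-component fields. With $\vec\varepsilon_\pm=\mp(1,\pm i,0)/\sqrt2$:

- $\not\varepsilon^*\not n$ in the first term of (2.4) becomes $2\sqrt2\,|{\uparrow}\rangle\langle{\downarrow}|$ for $\lambda=-1$, and vanishes for $\lambda=+1$.
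- $\not n\not\varepsilon^*$ in the second term becomes $-2\sqrt2\,|{\downarrow}\rangle\langle{\uparrow}|$ for $\lambda=+1$, and vanishes for $\lambda=-1$.

The left-handed part of a heavy spinor carries a factor $\sqrt{n\cdot v}$ for spin up and $\sqrt{\bar n\cdot v}$ for spin down. Define

$${\cal D}_s=-i\!\int_0^\infty\! dy\;d_\uparrow^\dagger(yn)[yn,0]X_iu_s(0),\qquad {\cal U}_s=i\!\int_0^\infty\! dy\;d_s^\dagger(0)X_i[0,yn]u_\uparrow(yn). \tag{2.6}$$

The identity $(\bar\sigma^\mu)_{\alpha\beta}(\bar\sigma_\mu)_{\gamma\delta}=2\epsilon_{\alpha\gamma}\epsilon_{\beta\delta}$ then turns $-{\cal L}_{\rm eff}$ into

$${\cal M}_-=-{\cal N}e_d\,r^{-1/2}\big[({\uparrow}|{\uparrow})\,{\cal D}_\downarrow-({\uparrow}|{\downarrow})\,{\cal D}_\uparrow\big], \tag{2.7a}$$

$${\cal M}_+={\cal N}e_u\big[r^{-1/2}({\uparrow}|{\uparrow})\,{\cal U}_\downarrow-r^{1/2}({\downarrow}|{\uparrow})\,{\cal U}_\uparrow\big], \tag{2.7b}$$

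for $\lambda=\mp1$. Here ${\cal N}=8eG_FV_{cb}V_{ud}^*$, and the color sum with weights $C_i$ is implied.

Emission from the heavy quarks is of relative order $\Lambda/Q$. Since $\varepsilon^*\cdot v=\varepsilon^*\cdot v'=0$, the same algebra shows that it only makes the replacements

$$\frac{e_d}{n\cdot l'}\to\frac{e_d}{n\cdot l'}-\frac{e_c}{n\cdot p_c},\qquad \frac{e_u}{n\cdot l}\to\frac{e_u}{n\cdot l}-\frac{e_b}{n\cdot p_b}. \tag{2.8}$$

If we now freeze the momenta at $l=m_uv$ and $l'=m_dv'$, we recover the local operator in Eq. (2.15) of Ref. [3].

### 2.2 Spin structure to all orders

The Lagrangian (2.5) is not the whole leading-power amplitude. At higher order in $\alpha_s(\sqrt{Q\Lambda})$ both light quarks can leave the weak vertex with large momenta, and the photon can emerge from a $\rho$-like state. We now show that the complete leading-power amplitude has the form

$${\cal M}_-=({\uparrow}|{\uparrow})L_-+({\uparrow}|{\downarrow})T_-+({\downarrow}|{\downarrow})R_-, \tag{2.9a}$$

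$${\cal M}_+=({\uparrow}|{\uparrow})L_++({\downarrow}|{\uparrow})T_++({\downarrow}|{\downarrow})R_+, \tag{2.9b}$$

where $L$, $T$ and $R$ do not act on the heavy spins and $R_\pm$ is of relative order $\alpha_s(Q)$. We count dimensions and boost weights by the method of Ref. [11].

Assign boost weight $w=+1$ to $\bar n\cdot p$ and $w=-1$ to $n\cdot p$. For an operator of dimension $d$, define the two twists $\tau=d-w$ and $t=d+w$. For a left-handed quark field $q$, the building blocks are:

| | $q_\downarrow$ | $q_\uparrow$ | $D_\perp,\ A_\perp$ | $\bar n\cdot D$ | $n\cdot D$ |
|---|---|---|---|---|---|
| $\tau$ | 1 | 2 | 1 | 0 | 2 |
| $t$ | 2 | 1 | 1 | 2 | 0 |

The two spin components are interchanged for a right-handed field. Wilson lines carry no twist.

**The hard scale.** Integrating out virtualities $Q^2$ gives terms $Q^{3-d}\,(s'|s)\,O$. The operator $O$ has dimension $d$, weight $w$ and twist $\tau$. It contains a left-handed $d^\dagger$ and $u$, because massless quark lines conserve chirality. Hence $\tau\ge2$.

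The only structure with $\tau=2$ is $d_\downarrow^\dagger u_\downarrow$, with arbitrary powers of $\bar n\cdot D$. It has $J_3=0$. An operator with $\tau=3$ has one reversed quark spin or one extra transverse vector, and so has $J_3=\pm1$. By rotational invariance about the axis, the heavy spin is conserved for $\tau=2$ and flipped for $\tau=3$.

**The hard-collinear scale.** Integrating out virtualities $Q\Lambda$ matches $O$ onto a product $O_sO_c$ of a soft and a collinear operator. The heavy quarks take no part in this step. The matching kernel therefore knows nothing of $v$ or $v'$ and is boost invariant. Up to logarithms it scales as $E^a\omega^{-a'}$, where $\omega$ stands for the soft momenta $n\cdot l$. Equating dimensions and weights gives

$$d=d_s+d_c+a-a',\qquad w=w_s+w_c+a+a'. \tag{2.10}$$

The soft matrix element does not depend on $Q$. Boost invariance gives $\langle\gamma|O_c|0\rangle\sim eE^{w_c}\Lambda^{\tau_c-1}$. The total power of $Q$ is therefore $p=3-d+a+w_c$. Solving (2.10) for $a$, we find

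$${\cal M}\sim eG_F\Lambda^2\,(Q/\Lambda)^p,\qquad p=\tfrac12(6-\tau-t_s-\tau_c), \tag{2.11}$$

for nonrelativistically normalized heavy hadrons. The kernels contain only integer powers of $E$, so $p$ is an integer.

The photon is neutral, so $O_s$ must contain $d^\dagger$ and $u$, and $t_s\ge2$. A pointlike photon has $\tau_c=1$. A photon produced by collinear quarks or gluons has $\tau_c\ge2$. If $\tau_c=1$ and $t_s=2$, both soft quarks lie on lines attached to the weak vertex. Then $O_s=d_\uparrow^\dagger u_\uparrow$, which has $J_3=0$.

The case $(\tau,t_s,\tau_c)=(2,2,1)$ cannot supply the photon's helicity and is excluded. The leading power is thus $p=0$, reached for

$$(\tau,t_s,\tau_c)=(3,2,1),\quad(2,3,1),\quad(2,2,2). \tag{2.12}$$

The operator $O$ may also survive as a collinear operator and exchange flavor with the soft system later, through an interaction of order $\Lambda/E$. These are the long-distance terms of Ref. [7]. They have $p=(3-d)+w-1=2-\tau$, so they are leading only for $\tau=2$.

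**The heavy spins.** Below the hard scale the heavy spins are conserved, up to insertions of relative order $\Lambda/m_Q$. In the first class of (2.12) the soft operator has $J_3=0$, so the heavy quark alone supplies the photon's helicity. This allows only $({\uparrow}|{\downarrow})$ for $\lambda=-1$ and $({\downarrow}|{\uparrow})$ for $\lambda=+1$. These are the terms $T_\mp$.

Every other leading term has $\tau=2$ and conserves the heavy spin. The light current $d_\downarrow^\dagger u_\downarrow$ points along $k^\mu$, so its tree-level hard coefficient is $\bar u_c\not kP_Lu_b$. This is nonzero only for $({\uparrow}|{\uparrow})$. The structure $({\downarrow}|{\downarrow})$ therefore needs a hard loop, and (2.9) is established.

Up to corrections of order $\alpha_s(Q)$ and $\Lambda/Q$, we have two rules:

$$\boxed{\ \lambda=-1\ \Rightarrow\ \text{charm spin }\uparrow,\qquad\quad \lambda=+1\ \Rightarrow\ \text{bottom spin }\uparrow.\ } \tag{2.13}$$

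They hold for any final charmed hadron of mass $m_c+O(\Lambda)$, and to all orders in $\alpha_s(\sqrt{Q\Lambda})$. The power corrections (2.8) respect both rules. The second rule does not refer to the charm spin, so the charm chromomagnetic interaction cannot violate it.

### 2.3 The one-loop violation

The $\tau=2$ coefficients follow from the on-shell amplitude $b\to c\,d(xk)\,\bar u(\bar xk)$, with $\bar x=1-x$. The endpoints $x=1$ and $x=0$ describe a soft $u$ and a soft $d$, respectively. The diagrams are those of $\bar B\to D\pi$ [12], but we need both color structures and the endpoints.

Let $S_{L,R}=\bar u_c\not kP_{L,R}u_b$. The first is nonzero only for $({\uparrow}|{\uparrow})$ and the second only for $({\downarrow}|{\downarrow})$, and the two nonzero values are equal. We seek the coefficient of $S_R$.

Write $\bar u_d\gamma^\mu P_Lv_u=Kk^\mu$. If $A$ and $B$ are even products of Dirac matrices, a Fierz transformation gives

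$$[\bar u_cY\gamma^\mu P_LZu_b]\,[\bar u_dA\gamma_\mu P_LBv_u]=K\,\bar u_cY\tilde A\not k\,\tilde BP_LZu_b, \tag{2.14}$$

where the tilde reverses the order of the matrices. Set $\delta=m_b^2-m_c^2=2k\cdot p_b$. The Dirac equation gives

$$\delta\,\bar u_cP_Lu_b=m_bS_R+m_cS_L,\qquad \delta\,\bar u_cP_Ru_b=m_bS_L+m_cS_R. \tag{2.15}$$

We also use $\not k\not p_b=\not k\not p_c$ and $\not p_b\not k=\not p_c\not k$.

After Feynman parametrization, the term quadratic in the loop momentum is proportional to $S_L$. Apart from color, the rest of each Feynman-gauge diagram is

$$-K\,\frac{\alpha_s}{4\pi}\int_{\xi+\eta\le1}d\xi\,d\eta\;\frac N\Delta. \tag{2.16}$$

(i) *Gluon between $b$ and $c$.* With $P=\xi p_c+\eta p_b$,

$$N=\bar u_c(2p_c^\alpha-\gamma^\alpha\not P)\not kP_L(2p_{b\alpha}-\not P\gamma_\alpha)u_b,\qquad \Delta=(\xi+\eta)(\xi m_c^2+\eta m_b^2).$$

Only $\gamma^\alpha\not P\not k\not P\gamma_\alpha=2P^2\not k-2(\xi+\eta)\delta\not P$ contributes to $S_R$. By (2.15) it gives $-2(\xi+\eta)^2m_bm_cS_R$.

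(ii) *Gluon between $b$ and $d$.* Here $Y=B=1$ and

$$Z=2(1-\eta)p_b^\alpha+\eta m_b\gamma^\alpha-\xi x\not k\gamma^\alpha,\qquad \tilde A=2(1-\xi)xk_\alpha-\eta\not p_b\gamma_\alpha,\qquad \Delta=\eta(\eta m_b^2+\xi x\delta).$$

Only $-\eta^2m_b\not p_b\gamma_\alpha\not kP_L\gamma^\alpha$ contributes, giving $2\eta^2m_bm_cS_R$.

(iii) *Gluon between $c$ and $\bar u$.* Here $Z=A=1$ and

$$Y=2(1-\eta)p_c^\alpha+\eta m_c\gamma^\alpha+\xi\bar x\gamma^\alpha\not k,\qquad \tilde B=-2(1-\xi)\bar xk_\alpha-\eta\gamma_\alpha\not p_c,\qquad \Delta=\eta(\eta m_c^2-\xi\bar x\delta-i0).$$

Only $-\eta^2m_c\gamma^\alpha\not k\gamma_\alpha\not p_cP_L$ contributes, again giving $2\eta^2m_bm_cS_R$.

(iv) *Other diagrams.* For the $b$–$\bar u$ and $c$–$d$ exchanges, the corresponding terms are $m_b\not k\gamma_\alpha\not p_b\gamma^\alpha P_R$ and $m_c\gamma^\alpha\not p_c\gamma_\alpha\not kP_L$. Both reduce to $S_L$. The $d$–$\bar u$ exchange and the self-energies do not touch the heavy spins.

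The $S_R$ integrals converge for all $0\le x\le1$, which justifies four-dimensional Dirac algebra. Loops in the effective theory conserve the heavy spins, so there is nothing to subtract. In units of $K\alpha_s/4\pi$, diagram (i) gives $\ell$, and (ii) and (iii) together give $-G(x)$, where

$$\ell=\frac{r\ln(1/r^2)}{1-r^2},\qquad G(x)=r\,g\big(x(1-r^2)\big)+\frac1r\,g\Big(-\bar x\,\frac{1-r^2}{r^2}-i0\Big), \tag{2.17}$$

$$g(s)=\int_0^1\frac{y\,dy}{y+(1-y)s}=\frac1{1-s}+\frac{s\ln s}{(1-s)^2}. \tag{2.18}$$

Diagram (i) multiplies $1\otimes1$ by $\frac43$ and $T^a\otimes T^a$ by $-\frac16$. Diagrams (ii) and (iii) send $1\otimes1$ to $T^a\otimes T^a$, and send $T^a\otimes T^a$ to $\frac29\,1\otimes1+\frac76\,T^a\otimes T^a$. The coefficients of $({\downarrow}|{\downarrow})$ are thus

$$C_0^R(x)=\frac{\alpha_s}{4\pi}\Big[\tfrac43\ell\,C_0-\tfrac29G(x)\,C_8\Big],\qquad C_8^R(x)=-\frac{\alpha_s}{4\pi}\Big[\tfrac16\ell\,C_8+G(x)\big(C_0+\tfrac76C_8\big)\Big]. \tag{2.19}$$

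There are two checks. At $r=1$ we have $\ell=1$, and diagram (i) reproduces the known difference $2\alpha_s/3\pi$ between the vector and axial $b\to c$ couplings at zero recoil [13]. The term $-\frac29GC_8$ is the part of the nonfactorizable kernel of Ref. [12] that distinguishes $D$ from $D^*$.

Contributions with two energetic quarks or a hadronic photon cost a further factor $\alpha_s(\sqrt{Q\Lambda})$. The complete $O(\alpha_s)$ result for $R_\pm$ is therefore

$$R_-=-{\cal N}e_d\,r^{-1/2}\sum_iC_i^R(1)\,{\cal D}_\downarrow^{(i)},\qquad R_+={\cal N}e_u\,r^{-1/2}\sum_iC_i^R(0)\,{\cal U}_\downarrow^{(i)}. \tag{2.20}$$

It involves no operators beyond those already present in $L_\pm$.

## III. Applications to Heavy Meson Decays

### 3.1 The decay $\bar B^0\to D^{*0}\gamma$

The two helicity amplitudes are the matrix elements of (2.7). These define in QCD the nonfactorizable contributions that were modeled in Ref. [5].

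In the vacuum saturation approximation, ${\cal D}_s$ annihilates the $\bar d$ with $n\cdot l'=-\omega$, and ${\cal U}_s$ creates the $\bar u$ with $n\cdot l=-\omega/r$. Heavy flavor symmetry gives both antiquarks the same distribution $\phi_+(\omega)$. The amplitudes in Eq. (3.7) of Ref. [3] are then recovered with

$$\frac1{m_u},\ \frac1{m_d}\ \to\ \frac1{\lambda_B}=\int_0^\infty\frac{d\omega}\omega\,\phi_+(\omega), \tag{3.1}$$

as expected from Ref. [6]. Vacuum saturation is not a controlled approximation here, and we do not use it to revise the branching ratio.

### 3.2 Heavy quark symmetry predictions for $\bar B^0\to D_1^0\gamma,\ D_2^{*0}\gamma$

Consider a charmed doublet whose light degrees of freedom have spin $j$, so that $J=j\pm\frac12$. For $\lambda=-1$ the meson has $J_3=+1$. By (2.13) it is produced in the single state with charm spin up and light spin component $m=\frac12$.

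The squared Clebsch–Gordan coefficients of this state are $(j+\frac32)/(2j+1)$ and $(j-\frac12)/(2j+1)$. For $j\ge\frac32$, the rates for left-handed photons therefore satisfy

$$\frac{\Gamma_-(J=j+\frac12)}{\Gamma_-(J=j-\frac12)}=\frac{2j+3}{2j-1}. \tag{3.2}$$

For the narrow $P$-wave doublet,

$$\Gamma_-\big(\bar B^0\to D_2^*(2460)^0\gamma\big)=3\,\Gamma_-\big(\bar B^0\to D_1(2420)^0\gamma\big). \tag{3.3}$$

Both sides vanish under vacuum saturation, since a local heavy-light current cannot create $j=\frac32$. Equation (3.3) thus tests the nonfactorizable amplitude alone.

## IV. Applications to Heavy Baryon Decays

The light degrees of freedom in $\Lambda_b$ and $\Xi_b$ have spin zero, so the baryon spin is the spin $s_b$ of the $b$ quark. The final baryon has $J_3=M=s_b-\lambda$, and $M$ determines both $s_b$ and $\lambda$. In this section $L_\pm$, $T_\pm$ and $R_\pm$ denote matrix elements. Equation (2.9) gives the following final states $|s_c,m\rangle$:

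| $M$ | $s_b$ | $\lambda$ | final state |
|---|---|---|---|
| $+\frac32$ | $\uparrow$ | $-1$ | $L_-\vert{\uparrow},1\rangle$ |
| $+\frac12$ | $\downarrow$ | $-1$ | $T_-\vert{\uparrow},0\rangle+R_-\vert{\downarrow},1\rangle$ |
| $-\frac12$ | $\uparrow$ | $+1$ | $T_+\vert{\downarrow},0\rangle+L_+\vert{\uparrow},-1\rangle$ |
| $-\frac32$ | $\downarrow$ | $+1$ | $R_+\vert{\downarrow},-1\rangle$ |

As in Ref. [3], the asymmetry is defined by $d\Gamma/d\Omega\propto1+\alpha\,\vec s_i\cdot\hat p_f$. Thus $(1+\alpha)/2$ is the fraction of decays with $s_b=\,\downarrow$.

### 4.1 Heavy quark symmetry predictions for the sextet modes

For $j=1$, let $A_M$ and $A_M^*$ be the amplitudes for the spin-$\frac12$ and spin-$\frac32$ baryons. Projecting the states in the table gives

$$\begin{aligned}A^*_{3/2}&=L_-,& A^*_{1/2}&=\sqrt{\tfrac23}\,T_-+\sqrt{\tfrac13}\,R_-,& A_{1/2}&=\sqrt{\tfrac13}\,T_--\sqrt{\tfrac23}\,R_-,\\ A^*_{-3/2}&=R_+,& A^*_{-1/2}&=\sqrt{\tfrac23}\,T_++\sqrt{\tfrac13}\,L_+,& A_{-1/2}&=\sqrt{\tfrac13}\,T_+-\sqrt{\tfrac23}\,L_+.\end{aligned} \tag{4.1}$$

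When $\alpha_s(Q)$ is neglected, $R_\pm=0$ and the six amplitudes depend on four numbers. Hence

$$A^*_{-3/2}=0,\qquad A^*_{1/2}=\sqrt2\,A_{1/2}. \tag{4.2}$$

These are exactly the amplitudes with $s_b=\,\downarrow$. Summing their squares gives

$$\boxed{\ (1+\alpha^*)\,\Gamma(\Lambda_b^0\to\Sigma_c^{*0}\gamma)=2\,(1+\alpha)\,\Gamma(\Lambda_b^0\to\Sigma_c^0\gamma).\ } \tag{4.3}$$

Since $\alpha^*\le1$, we also have the bound $\Gamma^*\ge(1+\alpha)\Gamma$.

The same relations hold for $\Xi_b^0\to\Xi_c^{*0}\gamma,\ \Xi_c'^0\gamma$. Parity was not used, so they also hold for the $j=1$ doublet $\Xi_c(2815),\ \Xi_c(2790)$. For light spin $j>1$, the factor 2 in (4.3) becomes $(j+1)/j$. The spin-$\frac12$ modes alone remain unconstrained, as Ref. [3] observed. The prediction arises only when their spin partners are included.

Neither a polarized $\Lambda_b$ nor a measurement of the photon polarization is needed. Let $p_M$ be the fraction of $\Sigma_c^*$ produced with $J_3=M$. Let $\theta$ be the polar angle of the $\Lambda_c$ in $\Sigma_c^*\to\Lambda_c\pi$, and $\theta'$ the helicity angle of a $\Lambda_c$ decay with asymmetry $\alpha_c$. The joint distribution is $\sum_{M,h}p_M\,|d^{3/2}_{Mh}(\theta)|^2(1+2h\alpha_c\cos\theta')$, with $h=\pm\frac12$. It is proportional to

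$$\begin{aligned}&3\sin^2\theta\,\big[p_{3/2}+p_{-3/2}+(p_{3/2}-p_{-3/2})\,\alpha_c\cos\theta\cos\theta'\big]\\&\quad+(p_{1/2}+p_{-1/2})(1+3\cos^2\theta)+(p_{1/2}-p_{-1/2})\,\alpha_c(9\cos^2\theta-5)\cos\theta\cos\theta'.\end{aligned} \tag{4.4}$$

This determines all four $p_M$, and hence $\alpha^*$. For the $\Sigma_c$, the corresponding distribution is $1+\alpha\,\alpha_c\cos\theta\cos\theta'$. A right-handed $b\to c$ current would generate $R_+$ at tree level, so $p_{-3/2}$ also provides a null test of the $V-A$ structure.

To include the hard correction, write $R_\pm=\epsilon_\pm L_\pm$. Equation (4.1) gives

$$A^*_{1/2}-\sqrt2A_{1/2}=\sqrt3\,\epsilon_-A^*_{3/2},\qquad \sqrt3\,A^*_{-3/2}=\epsilon_+\big(A^*_{-1/2}-\sqrt2A_{-1/2}\big). \tag{4.5}$$

By (2.20),

$$\epsilon_-=\frac{C_0^R(1)+\zeta_-C_8^R(1)}{C_0+\zeta_-C_8},\qquad \epsilon_+=\frac{C_0^R(0)+\zeta_+C_8^R(0)}{C_0+\zeta_+C_8}, \tag{4.6}$$

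where $\zeta_-$ and $\zeta_+$ are the octet-to-singlet ratios of the matrix elements of ${\cal D}_\downarrow$ and ${\cal U}_\downarrow$.

For an estimate we take the three-quark value $\zeta_\pm=-\frac23$. We use $r=0.3$, $\alpha_s=0.22$, and $C_1=1.072$, $C_2=-0.169$ from Ref. [7]. Then $\ell=0.79$, $G(1)=3.49$ and $G(0)=-0.03+0.86i$, so that

$$\epsilon_-\simeq0.039,\qquad \epsilon_+\simeq0.015+0.006i. \tag{4.7}$$

### 4.2 The asymmetry of $\Xi_b^0\to\Xi_c^0\gamma$

For $j=0$ only $T_\pm$ survive. Equation (2.7) and $e_u/e_d=-2$ give, at lowest order,

$$\frac{T_+}{T_-}=2\rho,\qquad \alpha=\frac{1-4|\rho|^2}{1+4|\rho|^2},\qquad \rho=r\,\frac{\langle{\cal U}_\uparrow\rangle}{\langle{\cal D}_\uparrow\rangle}. \tag{4.8}$$

Freezing the quark momenta gives $\rho=1$ and $\alpha=-\frac35$. This is the heavy quark limit of Eq. (4.44) of Ref. [3].

In QCD, however, the displaced field is the initial $u$ in ${\cal U}_\uparrow$ and the final $d$ in ${\cal D}_\uparrow$. These are different light operators, and heavy quark spin symmetry does not relate them. The prediction of Ref. [3] therefore requires a dynamical assumption.

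### 4.3 Independent-quark model

The assumption needed is weaker than frozen momenta. Suppose that each baryon contains two light quarks moving independently in the same $j=\frac12$ orbital, with arbitrary Fermi motion. Everything in this subsection depends on that model.

Let $a_s$ annihilate the active quark. By rotational invariance,

$$q_\uparrow(yn)\to f\sqrt{n\cdot v}\;a_\uparrow\int d\omega\,\phi(\omega)\,e^{-i\omega y\,n\cdot v},\qquad q_\downarrow(0)\to f\sqrt{\bar n\cdot v}\;a_\downarrow, \tag{4.9}$$

with $\int d\omega\,\phi=1$, and likewise for the final baryon with $v\to v'$. The spectator overlap is diagonal in spin by $J_3$ conservation, and it is spin independent by reflection symmetry.

Define $1/\omega_0=\int d\omega\,\phi(\omega)/\omega$. Up to a common factor,

$${\cal D}_s=\frac{r^{1/2}}{\omega_0}\,a_\uparrow^\dagger a_s,\qquad {\cal U}_\uparrow=\frac{r^{-1/2}}{\omega_0}\,a_\uparrow^\dagger a_\uparrow,\qquad {\cal U}_\downarrow=\frac{r^{1/2}}{\omega_0}\,a_\downarrow^\dagger a_\uparrow. \tag{4.10}$$

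Thus $\rho=1$ for any $\phi$. A deviation from $\rho=1$ measures correlations between the light quarks or higher Fock states.

All powers of $r$ cancel in (2.7). Acting on the light spin state $({\uparrow\downarrow}-{\downarrow\uparrow})/\sqrt2$, we find, in a common unit,

$$T_-=\tfrac12,\quad T_+=\tfrac\kappa2\quad(j=0,1);\qquad L_-=\tfrac1{\sqrt2},\quad L_+=-\tfrac\kappa{\sqrt2}\quad(j=1). \tag{4.11}$$

Here $\kappa=2$ in the heavy quark limit. Including (2.8) gives $\kappa=(e_u/\omega_0-e_b/m_b)/(e_c/m_c-e_d/\omega_0)$, which is about 1.4 for the constituent masses of Ref. [3].

From (4.1), $A^*_{-1/2}=0$ in this model, so the spin-$\frac32$ baryon is accompanied only by left-handed photons. For equal phase space,

$$\Gamma(\Xi_c^0\gamma):\Gamma(\Xi_c'^0\gamma):\Gamma(\Xi_c^{*0}\gamma)=3(1+\kappa^2):(1+9\kappa^2):8, \tag{4.12}$$

$$\alpha(\Xi_c^0\gamma)=\frac{1-\kappa^2}{1+\kappa^2},\qquad \alpha(\Xi_c'^0\gamma)=\frac{1-9\kappa^2}{1+9\kappa^2},\qquad \alpha(\Xi_c^{*0}\gamma)=-\frac12. \tag{4.13}$$

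These values satisfy (4.3). The ratio $\Gamma(\Xi_c'^0\gamma)/\Gamma(\Xi_c^0\gamma)$ lies between 2.1 and 2.5, whereas Ref. [3] obtained about 9. Most of the difference comes from the recoil factor, which Ref. [3] could restore only for the antitriplet. Equation (2.7) supplies it for every mode.

The amplitudes that enter (4.3) are small in this model, which magnifies corrections to that relation. The hard correction changes its factor 2 to $2(1+\epsilon_-)^2/(1-2\epsilon_-)^2\approx2.5$. The fraction $p_{-3/2}$ receives a hard correction only at order $|\epsilon_+|^2$, so its vanishing is the more robust test.

## V. Conclusions

We have replaced the constituent-quark Lagrangian for $W$-exchange bremsstrahlung by the light-ray Lagrangian (2.5), which follows from QCD in the heavy quark limit. The spin rules (2.13) hold more generally, to all orders in the dynamics below the hard scale. They give the baryon relations (4.2) and (4.3) and the meson relation (3.3), none of which contains a hadronic parameter. Their only violation at leading power is given at one loop by (2.19) and (2.20).

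Two limitations remain. First, absolute branching ratios require the matrix elements of (2.6), which we have not computed. Second, apart from the terms (2.8), we have not calculated the $\Lambda/Q$ corrections. Those of order $\Lambda/m_c$ may exceed the hard correction in (3.3) and (4.3). The vanishing of $A^*_{-3/2}$ is protected against the charm chromomagnetic interaction. It can be tested in $\Lambda_b^0\to\Lambda_c^+\pi^-\gamma$ through the distribution (4.4).
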